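\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\Ix{\boldsymbol{I}}
\def\Hm{\boldsymbol{H}}
\def\Am{\boldsymbol{A}}
\def\Qm{\boldsymbol{Q}}
\def\Tm{\boldsymbol{T}}
\def\Sm{\boldsymbol{\Sigma}}
\def\av{\boldsymbol{a}}
\def\bv{\boldsymbol{b}}
\def\dv{\boldsymbol{d}}
\def\gv{\boldsymbol{g}}
\def\kv{\boldsymbol{k}}
\def\tv{\boldsymbol{t}}
\def\vv{\boldsymbol{v}}
\def\wv{\boldsymbol{w}}
\def\xv{\boldsymbol{x}}
\def\yv{\boldsymbol{y}}
\def\zv{\boldsymbol{z}}
\def\zero{\boldsymbol{0}}
\def\thv{\boldsymbol{\theta}}
\def\latpoint{\boldsymbol{\lambda}}
\def\real{\mathbb{R}}
\def\ints{\mathbb{Z}}
\def\lat{\Lambda}
\def\voronoi{\mathcal{V}}
\def\ball{\mathcal{B}}
\def\Cset{\mathcal{C}}
\def\err{\mathcal{E}}
\def\Ex{\mathbb{E}}
\def\prob{\mathbb{P}}
\DeclareMathOperator{\vol}{Vol}
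\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Lattice Achievable Rate for Multiple-Antenna Ergodic Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the multiple-input multiple-output (MIMO) channel with isotropic ergodic fading known at the receiver, Hindy and Nosratinia showed that nested lattice codes achieve all rates below $-\frac12\log\det\Ex[(\Ix+\rho\Hm^T\Hm)^{-1}]$, with an equalizer followed by a decoder that ignores the fading. A short, self-contained proof of this theorem is given, for the same encoding and decoding rules. Both lattices are generated from one random vector, and one elementary point count serves for both shaping and decoding. The transmitted signal is compared with a uniform vector in a ball, at the cost of a factor that grows slowly enough for the weak law of large numbers to finish the argument. No theorem on lattices that are good for covering, quantization or coding is needed.
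\end{abstract}

\begin{IEEEkeywords}
Achievable rate, ergodic fading, lattice decoding, MIMO, nested lattice codes.
\end{IEEEkeywords}

\section{Introduction}
\label{intro}

Lattice codes bring linear structure to Gaussian channels, but their coding theorems have been harder to prove than those of unstructured codes. Loeliger~\cite{Loeliger} analyzed lattice decoding by averaging over construction-$A$ lattices. Erez and Zamir~\cite{EZ} reached the capacity of the additive white Gaussian noise (AWGN) channel with nested lattices, a dither and minimum mean-square error (MMSE) scaling, using lattices whose existence is established by Erez \textit{et al.}~\cite{ELZ}. El~Gamal \textit{et al.}~\cite{ECD} carried the scheme over to quasi-static MIMO channels. Several simplifications followed for the AWGN channel. Ordentlich and Erez~\cite{OE} showed that goodness for quantization can replace goodness for covering, and gave an elementary existence proof. Qi \textit{et al.}~\cite{QFH} avoided quantization goodness by using a discrete dither and discarding points of high power. Campello \textit{et al.}~\cite{CDL} replaced the coarse lattice by dithered Gaussian shaping. More recently, Ordentlich~\cite{Ord} bounded the second moment of a random lattice using Siegel's mean value formula and Jensen's inequality.

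Under ergodic fading, Luzzi and Vehkalahti~\cite{LV} and Campello \textit{et al.}~\cite{CLB} studied algebraic lattices with decoders matched to the channel realization. Hindy and Nosratinia~\cite{HN} obtained a rate for which the realization enters only through the equalizer. Their proof, like those in their later work~\cite{HN2,HN3}, draws on covering-good lattices and Loeliger's averaging theorem. It also uses the whiteness of optimal lattice quantizers~\cite{ZF} in its most laborious step, which is to show that the equivalent noise stays inside a sphere. That noise contains a vector with dependent coordinates, uniform on a Voronoi region, multiplied by time-varying matrices. Starting from~\cite{OE} does not remove this step, since the mixture theorem there has constant scalar coefficients. The arguments of~\cite{QFH,CDL}, for their part, change the encoder.

In this paper we prove~\cite[Theorem~1]{HN} with no analysis of the coordinates of a Voronoi region. Take a ball with $K$ times the volume of the region. On average over the lattice, the transmitted vector misses the ball with probability at most $2/K$. Inside the ball, its density is at most $K$ times the uniform density. It therefore suffices to make the error probability vanish when the input is uniform on the ball, and then to let $K$ grow slowly. This input is independent of both lattices and is nearly Gaussian, so the rest is routine.

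Several ingredients are borrowed. The random lattice is the one used in the classical proof of the Minkowski--Hlawka theorem by Davenport and Rogers~\cite{DR,Rogers}. The use of Jensen's inequality in Lemma~\ref{lemma:coarse}(a) is that of~\cite[Theorem~II.3]{Ord}, where it is traced to earlier work. The doubling argument in Lemma~\ref{lemma:coarse}(b) is standard, see~\cite{GMR}. Bounding the density of a dither by that of a ball goes back to~\cite{EZ}, where the ball contains the whole Voronoi region and exponential error estimates pay for the comparison. Our contribution is to use a ball that contains only most of the region, and to obtain the nested pair, the power constraint and the error bound from a single average. All lattice facts that we need are proved below.

The notation is as follows. Vectors and matrices are set in boldface, and $(\cdot)^T$ and $(\cdot)^H$ are the transpose and conjugate transpose. The open ball of radius $r$ about the origin of $\real^N$ is $\ball(r)$. We write $\vol(\cdot)$ for volume, $|\cdot|$ for the cardinality of a set and $\|\cdot\|$ for the Euclidean norm. Rates are in bits.

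\section{Overview of Lattice Coding}
\label{sec:lattice}

Let $\lat$ be a full-rank lattice in $\real^N$, $N\geq2$. Its Voronoi region $\voronoi$ consists of one shortest vector from each coset of $\lat$, with ties broken by a fixed measurable rule. The member of $\voronoi$ in the coset of $\vv$ is denoted $[\vv]\bmod\lat$. Translations and negation preserve the uniform distribution on $\real^N/\lat$. Hence, for every fixed $\tv$,
\begin{equation}
\dv \text{ uniform on } \voronoi \quad\Longrightarrow\quad [\tv-\dv]\bmod\lat \text{ uniform on } \voronoi .
\label{dither}
\end{equation}
If $\lat$ has index $M$ in a lattice $\lat_1$, the nested lattice codebook $\lat_1\cap\voronoi$ has $M$ points.

We use the following ensemble. Fix $\gamma,\eta>0$, draw $\thv$ uniformly from $[0,\gamma)^{N-1}$, and for each positive integer $q$ let
\begin{equation}
\lat_q\triangleq\big\{(\gamma\kv+jq\thv,\; jq\eta)\;:\;\kv\in\ints^{N-1},\ j\in\ints\big\}.
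\label{ensemble}
\end{equation}
The Voronoi region $\voronoi_q$ of $\lat_q$ has volume $\gamma^{N-1}q\eta$, whatever the value of $\thv$. The fine lattice is $\lat_1$. The coarse lattice is $\lat\triangleq\lat_M$, which keeps every $M$th layer of $\lat_1$ and so has index $M$. Its Voronoi region is $\voronoi\triangleq\voronoi_M$.

\begin{lemma}
\label{lemma:count}
If $\Cset\subset\real^N$ is an open convex set of diameter at most $\gamma/2$ that contains the origin, then
\begin{equation}
\Ex_{\thv}\big|\Cset\cap\lat_q\setminus\{\zero\}\big|\;\leq\;\frac{\vol(\Cset)}{\vol(\voronoi_q)}+2^{1-N}.
\end{equation}
\end{lemma}

\begin{proof}
See Appendix~\ref{appendix:count}.
\end{proof}

\begin{lemma}
\label{lemma:coarse}
Let $0<r\leq\gamma/4$ and $K\triangleq\vol(\ball(r))/\vol(\voronoi)$. Given $\thv$, let $\xv$ be uniform on $\voronoi$, and put $p\triangleq\prob(\xv\notin\ball(r)\mid\thv)$. Then
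\begin{itemize}
\item[(a)] $\Ex_{\thv}[p]\leq 2/K$;
\item[(b)] $\Ex\big[\|\xv\|^2\mid\thv\big]\leq(1+3p)\,r^2$ whenever $p<1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{appendix:coarse}.
\end{proof}

\section{Point-to-Point Channel}
\label{sec:ptp}

\subsection{Real-Valued MIMO Channel}

With $N_t$ transmit and $N_r$ receive antennas, the channel is
\begin{equation}
\yv_i=\Hm_i\xv_i+\wv_i,\qquad i=1,\ldots,n.
\label{channel}
\end{equation}
The real $N_r\times N_t$ matrices $\Hm_i$ form a stationary ergodic process, observed by the receiver only. A generic one, $\Hm$, is isotropic: $\Hm\Qm$ has the law of $\Hm$ for every orthogonal $\Qm$. The noise is i.i.d.\ standard Gaussian and independent of the fading. Stacking the $n$ inputs gives $\xv\in\real^N$ with $N\triangleq nN_t$, and other vectors are stacked likewise. The power constraint is $\Ex\|\xv\|^2\leq nP_x=N\rho$, where $\rho\triangleq P_x/N_t>0$.

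A rate $R$ is achievable if, for all large $n$, there is a code with at least $2^{nR}$ messages, chosen without knowledge of the fading realization, that meets the power constraint and whose maximal error probability tends to zero. As in~\cite{HN}, power and error probability are averaged over a dither shared by the two terminals.

\begin{theorem}[{\cite[Theorem~1]{HN}}]
\label{theorem:real}
On the channel~\eqref{channel}, nested lattice codes with dithering, MMSE equalization and Euclidean lattice decoding achieve every rate
\begin{equation}
R<-\frac12\log\det\Big(\Ex\big[(\Ix_{N_t}+\rho\Hm^T\Hm)^{-1}\big]\Big).
\label{rate}
\end{equation}
\end{theorem}

\begin{proof}
Let $\Am_i\triangleq(\Ix_{N_t}+\rho\Hm_i^T\Hm_i)^{-1}$, whose eigenvalues lie in $(0,1]$. By isotropy $\Ex[\Am_i]$ commutes with all orthogonal matrices, so
\begin{equation}
\Ex[\Am_i]=\sigma^2\Ix_{N_t}\quad\text{for some }\sigma\in(0,1].
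\label{scalar}
\end{equation}
Condition~\eqref{rate} then reads $2^{R/N_t}\sigma<1$. We may assume $R>0$. Fix $\delta\in(0,1)$ with $2^{R/N_t}(\sigma+2\delta)<1-\delta$, and set
\begin{equation}
M\triangleq\lceil2^{nR}\rceil,\qquad r\triangleq(1-\delta)\sqrt{N\rho},\qquad s\triangleq(\sigma+2\delta)\sqrt{N\rho}.
\end{equation}
Then $s<r$, and $M(s/r)^N\leq2\,(2^{R/N_t}s/r)^N\to0$.

{\em Encoding:} Take $\lat\subseteq\lat_1$ from~\eqref{ensemble} with $\gamma=4r$. The parameter $\eta$ is chosen below, and it allows $K=\vol(\ball(r))/\vol(\voronoi)$ to take any positive value. With a dither $\dv$ uniform on $\voronoi$ and independent of the channel, the message $\tv\in\lat_1\cap\voronoi$ is sent as
\begin{equation}
\xv=[\tv-\dv]\bmod\lat .
\end{equation}
Thus $\xv+\dv=\tv+\latpoint$ for some $\latpoint\in\lat$. By~\eqref{dither}, $\xv$ is uniform on $\voronoi$ for every message.

{\em Decoding:} The receiver applies the MMSE equalizer and adds the dither, forming $\yv_i'\triangleq\rho\Am_i\Hm_i^T\yv_i+\dv_i$. It then outputs
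\begin{equation}
\hat{\tv}=\Big[\arg\min_{\tv'\in\lat_1}\|\yv'-\tv'\|\Big]\bmod\lat .
\label{decoder}
\end{equation}
Since $\rho\Am_i\Hm_i^T\Hm_i=\Ix_{N_t}-\Am_i$, we have $\yv'=\tv+\latpoint+\zv(\xv)$, where the equivalent noise for an input $\vv\in\real^N$ is
\begin{equation}
\zv_i(\vv)\triangleq-\Am_i\vv_i+\rho\Am_i\Hm_i^T\wv_i .
\label{noise}
\end{equation}
We need to control this noise only for an auxiliary input $\bv$, uniform on $\ball(r)$ and independent of $\thv$, the fading and $\wv$.

\begin{lemma}
\label{lemma:noise}
$\prob\big(\|\zv(\bv)\|\geq s\big)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
See Appendix~\ref{appendix:noise}.
\end{proof}

It follows that
\begin{equation}
\epsilon_n\triangleq\prob\big(\|\zv(\bv)\|\geq s\big)+M(s/r)^N+2^{1-N}\;\longrightarrow\;0 .
\end{equation}
This number does not depend on $\eta$, so we may choose $\eta$ to make $K=\epsilon_n^{-1/3}$. Take $n$ large enough that $K\geq1$.

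{\em Error Probability:} Let $\err(\vv)$ be the event that $\lat_1\cap\big(\zv(\vv)+\ball(s)\big)\neq\{\zero\}$. If $\err(\xv)$ does not occur, then $\tv+\latpoint$ is the only point of $\lat_1$ at distance less than $s$ from $\yv'$, and $\hat{\tv}=\tv$. Split $\voronoi$ into its parts outside and inside $\ball(r)$, and enlarge the second part to the whole ball. With $p$ as in Lemma~\ref{lemma:coarse}, for every $\thv$ and every message,
\begin{equation}
\prob_e\;\leq\;p+\frac{1}{\vol(\voronoi)}\int_{\ball(r)}\prob\big(\err(\vv)\mid\thv\big)\,d\vv
\;=\;p+K\,\prob\big(\err(\bv)\mid\thv\big)\;\triangleq\;\Phi(\thv).
\label{key}
\end{equation}

Now average over $\thv$. Unlike $\zv(\xv)$, the vector $\zv(\bv)$ is independent of $\thv$, so we may condition on it. If $\|\zv(\bv)\|<s$, the ball $\zv(\bv)+\ball(s)$ contains the origin, and $\err(\bv)$ means that it also contains a nonzero point of $\lat_1$. Its diameter is $2s<\gamma/2$, and its volume is $KM(s/r)^N\vol(\voronoi_1)$. Lemma~\ref{lemma:count} with $q=1$ and Markov's inequality give
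\begin{equation}
\prob\big(\err(\bv)\big)\;\leq\;\prob\big(\|\zv(\bv)\|\geq s\big)+KM(s/r)^N+2^{1-N}\;\leq\;K\epsilon_n .
\end{equation}
Together with Lemma~\ref{lemma:coarse}(a), this yields
\begin{equation}
\Ex_{\thv}[\Phi(\thv)]\;\leq\;\frac2K+K^2\epsilon_n\;=\;3\epsilon_n^{1/3}.
\end{equation}
Fix one $\thv$ with $\Phi(\thv)\leq3\epsilon_n^{1/3}$. By~\eqref{key}, the error probability of every message is at most $3\epsilon_n^{1/3}\to0$.

{\em Power:} The same $\thv$ has $p\leq\Phi(\thv)\leq3\epsilon_n^{1/3}$. For all large $n$, Lemma~\ref{lemma:coarse}(b) therefore gives
\begin{equation}
\Ex\|\xv\|^2\;\leq\;\big(1+9\epsilon_n^{1/3}\big)(1-\delta)^2N\rho\;\leq\;N\rho ,
\end{equation}
and Theorem~\ref{theorem:real} is proved.
\end{proof}

\begin{remark}
The event $\err(\xv)$ also contains all failures of the ambiguity decoder~\cite{Loeliger} with the fixed decision region $\ball(s)$, so both decoders considered in~\cite{HN} are covered. No moment assumption on the fading was used. The lattices differ from those of~\cite{HN}: they are not claimed to be of construction-$A$ type or good for covering, and the theorem asks for neither property.
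\end{remark}

\begin{remark}
\label{remark:general}
Isotropy entered only through~\eqref{scalar}. Without it, the rate~\eqref{rate} is still achievable if~\eqref{decoder} uses a weighted norm determined by the fading statistics. Put $\Sm\triangleq\Ex[\Am_i]$, $\sigma\triangleq(\det\Sm)^{1/(2N_t)}$ and $\Tm\triangleq\sigma\Sm^{-1/2}$, and let $\tau$ be the operator norm of $\Tm$. Measure the noise and the decoding distance by $\|\vv\|_{\Tm}^2\triangleq\sum_i\|\Tm\vv_i\|^2$. Take $\gamma=4r/\sigma$ and $s=(\sigma+(\tau+1)\delta)\sqrt{N\rho}$, with $\delta$ so small that $2^{R/N_t}s<r$. The decision region $\{\|\vv\|_{\Tm}<s\}$ is convex, has the volume of $\ball(s)$ because $\det\Tm=1$, and has diameter at most $2s/\sigma<\gamma/2$. In Appendix~\ref{appendix:noise}, the conditional mean tends to $\tr(\Tm\Sm\Tm)/N_t=\sigma^2$, the conditional variance is at most $2\tau^4/N$, and the coupling costs $\tau\delta$ in place of $\delta$. The rest of the proof is unchanged.
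\end{remark}

\subsection{Complex-Valued MIMO Channel}

Now let the inputs and the fading matrices $\tilde{\Hm}_i$ be complex, with circularly symmetric Gaussian noise of unit variance. Isotropy refers here to unitary matrices.

\begin{theorem}[{\cite[Theorem~2]{HN}}]
\label{theorem:complex}
On the complex-valued channel, lattice coding and decoding achieve every rate
\begin{equation}
R<-\log\det\Big(\Ex\big[(\Ix_{N_t}+\rho\tilde{\Hm}^H\tilde{\Hm})^{-1}\big]\Big).
\label{rate_complex}
\end{equation}
\end{theorem}

\begin{proof}
Separate real and imaginary parts and scale all signals by $\sqrt2$. This gives~\eqref{channel} with $2N_t$ inputs, unit noise variance, the same $\rho$, and
\begin{equation*}
\Hm=\begin{bmatrix}\operatorname{Re}\tilde{\Hm}&-\operatorname{Im}\tilde{\Hm}\\ \operatorname{Im}\tilde{\Hm}&\phantom{-}\operatorname{Re}\tilde{\Hm}\end{bmatrix}.
\end{equation*}
This real representation respects sums, products, inverses and adjoints. Hence $\Ex[\Am_i]$ represents the expectation in~\eqref{rate_complex}, and its determinant is the square of the determinant there. The bounds~\eqref{rate} and~\eqref{rate_complex} thus coincide. Under isotropy that expectation is a scalar matrix, so~\eqref{scalar} holds and the proof of Theorem~\ref{theorem:real} applies. Without isotropy, use Remark~\ref{remark:general}.
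\end{proof}

\section{Conclusion}
\label{sec:conc}

This paper derives the lattice achievable rate of Hindy and Nosratinia for the ergodic fading MIMO channel from one count of lattice points, the inequalities of Jensen, Markov and Chebyshev, and the ergodic theorem. The main step is~\eqref{key}, which replaces the Voronoi input by one that is independent of the lattices. After this step the fading appears only in a law of large numbers for Gaussian vectors, and a single choice of $\thv$ secures both the error probability and the power constraint.

\appendices

\section{Proof of Lemma~\ref{lemma:count}}
\label{appendix:count}

The nonzero points of~\eqref{ensemble} with $j=0$ have norm at least $\gamma$, so they lie outside $\Cset$. For $j\neq0$, the vector $jq\thv$ is uniform modulo $\gamma\ints^{N-1}$, because $jq$ is a nonzero integer. Averaging the count in each layer and summing over the layers gives
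\begin{equation}
\Ex_{\thv}\big|\Cset\cap\lat_q\setminus\{\zero\}\big|=\gamma^{1-N}\int_{\real^{N-1}}\big|\{j\neq0:(\av,jq\eta)\in\Cset\}\big|\,d\av .
\end{equation}
The section of $\Cset$ above $\av$ is an interval, say of length $\ell(\av)$, so the integrand is at most $\ell(\av)/(q\eta)+1$. The integrand vanishes outside the projection of $\Cset$, which fits in a cube of side $\gamma/2$. Since $\int\ell(\av)\,d\av=\vol(\Cset)$, the right-hand side is at most $\vol(\Cset)/(\gamma^{N-1}q\eta)+2^{1-N}$.

\section{Proof of Lemma~\ref{lemma:coarse}}
\label{appendix:coarse}

(a) For $\vv\in\ball(r)$, let $m(\vv)\triangleq|(\vv+\lat)\cap\ball(r)|\geq1$. Lemma~\ref{lemma:count} with $q=M$ and $\Cset=\ball(r)-\vv$ gives $\Ex_{\thv}[m(\vv)]\leq1+K+2^{1-N}\leq K+2$. A coset of $\lat$ meets $\ball(r)$ exactly when its shortest vector lies there, and the weights $1/m(\vv)$ sum to one over the points of such a coset in $\ball(r)$. Hence
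\begin{equation}
1-p=\frac{\vol(\voronoi\cap\ball(r))}{\vol(\voronoi)}=\frac{1}{\vol(\voronoi)}\int_{\ball(r)}\frac{d\vv}{m(\vv)} .
\end{equation}
Jensen's inequality gives $\Ex_{\thv}[1/m(\vv)]\geq1/(K+2)$. Thus $1-\Ex_{\thv}[p]\geq K/(K+2)$, and $\Ex_{\thv}[p]\leq2/K$.

(b) Fix $\vv\in\voronoi$. By~\eqref{dither}, each of $\xv$ and $[\vv-\xv]\bmod\lat$ misses $\ball(r)$ with probability $p<1/2$, so for some value of $\xv$ both lie in $\ball(r)$. Their sum belongs to the coset of $\vv$, in which $\vv$ is shortest, so $\|\vv\|<2r$. It follows that $\Ex[\|\xv\|^2\mid\thv]\leq(1-p)r^2+4pr^2$.

\section{Proof of Lemma~\ref{lemma:noise}}
\label{appendix:noise}

Let $\gv\sim\mathcal{N}(\zero,\rho\Ix_N)$ be independent of the fading and of $\wv$. Given the fading, the vectors $\zv_i(\gv)$ in~\eqref{noise} are independent centered Gaussians with covariances
\begin{equation}
\rho\Am_i^2+\rho^2\Am_i\Hm_i^T\Hm_i\Am_i=\rho\Am_i .
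\end{equation}
Therefore $\|\zv(\gv)\|^2/(N\rho)$ has conditional mean $\frac1N\sum_i\tr\Am_i$ and conditional variance $\frac{2}{N^2}\sum_i\tr\Am_i^2\leq2/N$. The mean tends to $\sigma^2$ by the ergodic theorem for the bounded sequence $\tr\Am_i$. By Chebyshev's inequality, $\|\zv(\gv)\|/\sqrt{N\rho}\to\sigma$ in probability.

Realize $\bv$ as $\xi\,\gv/\|\gv\|$, where $\xi$ is independent of everything else and $\prob(\xi\leq ar)=a^N$ for $0\leq a\leq1$. In probability, $\xi/\sqrt{N\rho}\to1-\delta$ and $\|\gv\|/\sqrt{N\rho}\to1$. Each $\Am_i$ is a contraction, so
\begin{equation}
\|\zv(\bv)\|\;\leq\;\|\zv(\gv)\|+\|\bv-\gv\|\;=\;\|\zv(\gv)\|+\big|\xi-\|\gv\|\big| .
\end{equation}
Divided by $\sqrt{N\rho}$, the right-hand side tends in probability to $\sigma+\delta$, which is less than $s/\sqrt{N\rho}=\sigma+2\delta$.

\end{document}
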